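\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[letterpaper,hmargin=1.3in,vmargin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Areg}{\mathcal{A}_{\rm reg}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mod}{\operatorname{Mod}}

\begin{document}

\title[Unitary monodromy of twisted Hitchin systems]{Unitary monodromy of twisted Hitchin systems and the kernel of the geometric monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

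\begin{abstract}
We show that in rank at least $3$, the fundamental group of the regular locus of the Hitchin base is far larger than its image in the mapping class group of the spectral curve. Using cyclic covers of the surface containing the spectral curves, we attach to the $L$-twisted $GL(n,\C)$ and $SL(n,\C)$-Hitchin systems a collection of monodromy representations on Hermitian lattices over cyclotomic integers, each of the same rank as the Prym lattice. Outside finitely many values of the genus, the rank and the degree of $L$, we prove that these representations are arithmetic and that they remain arithmetic on the kernel of the geometric monodromy. This kernel therefore surjects onto a product-commensurable arithmetic lattice of higher rank. The result covers the ordinary Hitchin system in every genus $g>1$ and every rank $n \ge 5$. We obtain the same conclusion for smooth plane curves of every degree $d \ge 6$, and for the $d$-th power of any very ample line bundle on a projective surface.
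\end{abstract}


\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this paper, we study the loops in the regular locus of the Hitchin base along which the spectral curve has no monodromy at all, not even as an element of the mapping class group. In rank $2$, Baraglia and Schaposnik \cite{bs} analysed the fundamental group of the regular locus by means of the braid group of the branch points, and showed that swaps of branch points act on the spectral curve as Dehn twists. By Birman--Hilden theory \cite{bh}, such a braid can be recovered from the mapping class that it induces on the double cover. It is then natural to hope that in every rank the fundamental group is, up to its centre, a group of mapping classes of the spectral curve. We prove that from rank $3$ onwards this fails, and that the kernel has arithmetic lattices of higher rank as quotients. The main steps are as follows.\\

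Fix a compact Riemann surface $\Sigma$ of genus $g>1$ and a line bundle $L$ of degree $l$, where either $L$ is the canonical bundle $K$ or $l > 2g-2$. The base of the rank $n$ Hitchin fibration is $\A = \bigoplus_{i=1}^n H^0(\Sigma,L^i)$. Let $\Areg \subset \A$ be the locus of smooth spectral curves, let $S$ be the spectral curve at a basepoint and let $g_S$ be its genus. In \textsection\ref{secreview} we recall the {\em geometric monodromy}
\begin{equation*}
\mu : \pi_1(\Areg) \to \Mod(S),
\end{equation*}
with values in the mapping class group. The usual monodromy of the Hitchin fibration is the composition of $\mu$ with the action on $H^1(S,\Z)$. It was computed in rank $2$ in \cite{cop,sch,bs} and in all ranks by Baraglia \cite{bar}.\\

In \textsection\ref{secunitary} we construct representations which depend on how $S$ lies in the total space of $L$. Call an integer $m \ge 3$ {\em admissible} if it divides $nl$ but does not divide $n$. For instance, $m = nl$ is admissible. For each such $m$, the total space of $L$ has a cyclic cover of degree $m$ branched along $S$, and we consider one eigenspace of its second homology. The following is Proposition \ref{proprep}, in the case of spectral curves.

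\begin{proposition}\label{propintro}
Let $n \ge 3$, let $m$ be admissible and set $\zeta = e^{2\pi i/m}$. There is a $\Z[\zeta]$-lattice $\Lambda_m$ of rank $2(g_S-g) = (n-1)(nl+2g-2)$, with a non-degenerate Hermitian form $h$, and a monodromy representation $\rho_m : \pi_1(\Areg) \to U(\Lambda_m)$. A meridian of the discriminant acts as a complex reflection
\begin{equation*}
x \mapsto x + (\zeta-1)\frac{h(x,\delta)}{h(\delta,\delta)}\,\delta .
\end{equation*}
\end{proposition}

A meridian determines a disc in the total space of $L$ with boundary on $S$. Its image under $\mu$ depends only on the boundary of the disc, while its image under $\rho_m$ depends on the whole disc. In \textsection\ref{seckernel} we find two such discs which meet in their interiors but have disjoint boundaries. The commutator of the two meridians then lies in $\ker(\mu)$, and we show that it acts on $\Lambda_m$ as a non-trivial unipotent transformation. In \textsection\ref{secarith} we prove an arithmeticity criterion for normal subgroups of unitary monodromy groups and apply it to these commutators. This gives our main result, in which $(p,q)$ denotes the signature of $h$.

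\begin{theorem}\label{thmmain}
Let $n \ge 3$.
\begin{enumerate}
\item If $h^0(\Sigma,L^{n-2}) \ge 3$, then for every admissible $m$ the group $\rho_m(\ker \mu)$ has Zariski dense image in $PU(p,q)$. In particular, $\ker(\mu)$ contains non-abelian free groups.
\item If $h^0(\Sigma,L^{n-2}) \ge 5$, then every $\Lambda_m$ has Witt index at least $2$ and the homomorphism
\begin{equation*}
(\rho_m)_m : \ker(\mu) \longrightarrow \prod_{m \text{ admissible}} U(\Lambda_m)
\end{equation*}
has image of finite index.
\end{enumerate}
\end{theorem}

The hypothesis of (1) holds unless $g=2$, $n=3$ and $l \le 3$. That of (2) excludes only finitely many triples $(g,n,l)$. For $L=K$ it holds when $n \ge 5$, when $n=4$ and $g \ge 3$, and when $n=3$ and $g \ge 5$. The theorem applies without change to the $SL(n,\C)$-Hitchin system.\\

In \textsection\ref{secapp} we give two applications. The first, Corollary \ref{cordiscs}, is that every vanishing cycle on $S$ bounds infinitely many non-isotopic vanishing discs. The second concerns complete linear systems. For the plane it reads as follows.

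\begin{theorem}\label{thmplane}
Let $\mathcal{U}_d$ be the space of smooth plane curves of degree $d \ge 6$ and let $C$ be such a curve. The kernel of $\pi_1(\mathcal{U}_d) \to \Mod(C)$ surjects onto a finite index subgroup of $PU(\Lambda)$, where $\Lambda$ is a non-degenerate Hermitian $\Z[e^{2\pi i/d}]$-lattice of rank $d^2-3d+3$ and Witt index at least $2$.
\end{theorem}

The study of the groups $\pi_1(\mathcal{U}_d)$ goes back to Dolgachev and Libgober \cite{doli}. The idea of probing a discriminant complement with cyclic covers is due to Carlson and Toledo \cite{ct}. They used it to show that the kernel of the {\em homological} monodromy of hypersurfaces has Zariski dense representations in semisimple groups of higher rank, and we rely on their density theorem. The kernel of the geometric monodromy is a smaller group. For quartics it was determined by Harris \cite{har}. In higher degree, one can see that it is infinite by comparing the results of Kuno \cite{kuno} and Salter \cite{sal} on the signature class and on the image of $\mu$, but this detects only an abelian quotient. In the local setting, failure of injectivity was discovered by Labru\`ere \cite{lab} and Wajnryb \cite{waj} for Artin groups, and was extended to most plane curve singularities by Portilla Cuadrado and Salter \cite{ps}. Our arithmeticity criterion is a unitary counterpart of the symplectic criterion of Singh and Venkataramana \cite{sv}, in the spirit of Venkataramana's work on the Burau representation \cite{ven}. To our knowledge, the kernel of the geometric monodromy has not been studied before for Hitchin systems of rank $n \ge 3$, and Theorem \ref{thmplane} is new. We do not determine the index in Theorem \ref{thmmain}, nor whether $\mu$ and the $\rho_m$ together are faithful.

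%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Review of spectral curves and their degenerations}\label{secreview}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Spectral curves}\label{secspec}

Let $\pi : Y \to \Sigma$ be the total space of $L$, with tautological section $\lambda$ of $\pi^*L$. A point $a = (a_1,\dots,a_n) \in \A$ will be identified with the section
\begin{equation*}
a = \lambda^n + a_1 \lambda^{n-1} + \dots + a_n \in H^0(Y,\pi^*L^n).
\end{equation*}
Its zero set is the spectral curve of the $L$-twisted Higgs bundles with this characteristic polynomial. When the curve is smooth, the Hitchin fibre over $a$ is a torsor for its Jacobian \cite{hit,bnr}, and adjunction gives $2g_S-2 = n(2g-2)+n(n-1)l$. Translating $\lambda$ by sections of $L$ identifies $\Areg$ with the product of $H^0(\Sigma,L)$ and the regular locus of the trace-free base. Thus the fundamental group and the geometric monodromy are the same for $GL(n,\C)$ and $SL(n,\C)$.

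\subsection{Families of curves on a surface}

It is convenient to work in a setting which includes both spectral curves and linear systems. Let $Y$ be a smooth connected quasi-projective surface, $M$ a line bundle on $Y$ and $m \ge 3$. Let $\A$ be a finite-dimensional affine subspace of $H^0(Y,M^m)$. For $a \in \A$, write $C_a$ for the zero set of $a$ and put
\begin{equation*}
Y_a = \{ w \in M \; | \; w^m = a \}.
\end{equation*}
This is a cyclic cover of $Y$ branched along $C_a$, with deck transformation $\sigma(w) = \zeta w$, where $\zeta = e^{2\pi i/m}$. Let $\Areg$ be the set of $a$ which vanish transversally and let $\Delta = \A \setminus \Areg$ be the discriminant.

\begin{definition}\label{deffamily}
We call $(Y,M,m,\A)$ a {\em cyclic family} if:
\begin{enumerate}
\item The universal zero set $\{ (a,y) \; | \; a(y)=0 \}$ is proper over $\A$.
\item The vector space parallel to $\A$ surjects onto the $1$-jets of $M^m$ at any point of $Y$, and onto the sum of the fibres at any two points.
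\item Some $C_a$ has an ordinary node.
\item There is a loop $z$ in $\Areg$ whose monodromy on $Y_a$ is a non-trivial power of $\sigma$.
\end{enumerate}
\end{definition}

Condition (4) makes sense because of (1): over $\Areg$ the pairs $(Y,C_a)$ are locally trivialised by compactly supported isotopies, and these lift to the covers $Y_a$.

\begin{lemma}\label{lemhitfamily}
Let $n \ge 3$ and let $m$ be admissible. Choose a line bundle $M$ on $\Sigma$ with $M^m \simeq L^n$. Then the Hitchin base, together with $\pi^*M$, is a cyclic family.
\end{lemma}
\begin{proof}
The root $M$ exists since $m$ divides $nl$. Condition (1) holds because the polynomials are monic. As $nl \ge 2g+1$ and $(n-1)l \ge 2g$, the bundle $L^n$ is very ample and $L^{n-1}$ has no base points. The sections $a_{n-1}\lambda + a_n$ therefore give (2). The curve $\lambda(\lambda^{n-1}+a_{n-1})=0$ has a node over each simple zero of $a_{n-1}$, giving (3). For (4), let $z$ be the loop which multiplies $a_j$ by $e^{ij\theta}$, for $0 \le \theta \le 2\pi$. It is covered by the maps $(\lambda,w) \mapsto (e^{i\theta}\lambda, e^{in\theta/m}w)$, so its monodromy is $\sigma^n \neq 1$.
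\end{proof}

For the rest of the paper, unless stated otherwise, $\A$ is a cyclic family. We fix a basepoint $a_0 \in \Areg$ and write $\Gamma = \pi_1(\Areg,a_0)$ and $C = C_{a_0}$. The geometric monodromy is $\mu : \Gamma \to \Mod(C)$.

\begin{lemma}\label{lemdisc}
The discriminant $\Delta$ is an irreducible hypersurface. It has a smooth dense Zariski open subset $\Delta^\circ$ over which $C_a$ has one node and no other singularity.
\end{lemma}
\begin{proof}
Let $I$ be the set of pairs $(a,y)$ such that the $1$-jet of $a$ vanishes at $y$. It is an affine bundle over $Y$, so it is irreducible of dimension $\dim \A - 1$. It is proper over $\A$, with image $\Delta$. Near a pair for which $y$ is a node, $I$ embeds in $\A$ as the hypersurface where the nearby critical value vanishes, and the tangent space of this hypersurface is $\{ \dot{a} \; | \; \dot{a}(y)=0\}$. Hence $\Delta$ is an irreducible hypersurface. The pairs for which $y$ is not a node form a proper closed subset of $I$. Let $\Delta^\circ$ be the set of smooth points of $\Delta$ outside the image of this subset. By Definition \ref{deffamily}(2), two nodes on one curve would give two branches of $\Delta$ with different tangent spaces, so this does not happen over $\Delta^\circ$.
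\end{proof}

\subsection{Vanishing discs}

A {\em vanishing path} is a path from $a_0$ to a point of $\Delta^\circ$, which meets $\Delta$ only at its endpoint and does so transversally. It determines a {\em meridian} in $\Gamma$, by following the path, circling once around $\Delta$ and returning. Since $\A$ is simply connected and $\Delta$ is irreducible, the meridians generate $\Gamma$ and form a single conjugacy class.

Near the end of the path there are coordinates around the node in which $a = u^2+v^2-\epsilon$. In these coordinates we have the disc
\begin{equation}\label{equstd}
\{ \sqrt{\epsilon}\,(x_1,x_2) \; | \; x_1,x_2 \in \R, \; x_1^2+x_2^2 \le 1 \}.
\end{equation}
Carrying it back along the path by an isotopy of the pairs $(Y,C_a)$ gives the {\em vanishing disc} $D \subset Y$, which satisfies $D \cap C = \partial D$. Its boundary is the vanishing cycle, and $\mu$ sends the meridian to the Dehn twist around $\partial D$.

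%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The unitary monodromy}\label{secunitary}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Homology of the cyclic cover}

Let $F = \Q(\zeta)$ and let $V$ be the $\zeta$-eigenspace of $\sigma$ on $H_2(Y_{a_0},F)$. The intersection pairing defines a Hermitian form $h(x,y) = x \cdot \overline{y}$, linear in the first variable. Let $\Lambda$ be the intersection of $V$ with the image of $H_2(Y_{a_0},\Z[\zeta])$. The monodromy of the surfaces $Y_a$ commutes with $\sigma$, so gives a representation
\begin{equation*}
\rho : \Gamma \to U(\Lambda).
\end{equation*}
We write $\rho_m$ and $\Lambda_m$ when $m$ varies. We set $V_\C = V \otimes_F \C$ and regard $U(V_\C)$ and $PU(V_\C)$ as real algebraic groups.

By a {\em membrane} we mean a compact connected oriented surface $D \subset Y$ with $D \cap C = \partial D$, such that the cover $Y_{a_0} \to Y$ is trivial over the interior of $D$. Given a lift $\widetilde{D}$, define
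\begin{equation*}
[D] = \sum_{k=0}^{m-1} \zeta^{-k} \sigma^k \widetilde{D} \in V.
\end{equation*}
This is a cycle, because $\sigma$ fixes $\partial \widetilde{D}$ and $\sum_k \zeta^{-k} = 0$. Changing the lift or the orientation multiplies $[D]$ by a root of unity. The same notation will be used for the cyclic cover of a ball defined by a holomorphic function.

\subsection{The monodromy representation}

For hypersurfaces in projective space, part (1) of the next proposition is the complex reflection formula used in \cite{ct}.

\begin{proposition}\label{proprep}
For any cyclic family we have:
\begin{enumerate}
\item Let $D$ be a vanishing disc and $\delta = [D]$. Then $h(\delta,\delta) \neq 0$ and the corresponding meridian acts on $V$ by
\begin{equation*}
T_\delta(x) = x + (\zeta-1)\frac{h(x,\delta)}{h(\delta,\delta)}\,\delta.
\end{equation*}
\item The classes of vanishing discs span $V$, and $h$ is non-degenerate.
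\item $\dim V = \chi(Y) - \chi(C)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Near the node, $Y_a$ is the Milnor fibre $W = \{ w^m = u^2+v^2-\epsilon \}$ of an $A_{m-1}$ surface singularity. It retracts onto the union of the $m$ lifts of the disc (\ref{equstd}), and its intersection form is negative definite. So the $\zeta$-eigenspace of $H_2(W,F)$ is spanned by $\delta$, and $h(\delta,\delta)\neq 0$. As $\epsilon$ turns once around $0$, the monodromy of $W$ is homotopic to $(u,v,w) \mapsto (-u,-v,\zeta w)$. Rotating the $(u,v)$-plane shows that this is homotopic to $\sigma$. Hence the meridian multiplies $\delta$ by $\zeta$.

The monodromy of $Y_a$ is supported in $W$. So it changes a class $x \in H_i(Y_a,F)$ by the image of an element of $H_i(W,F)$, which depends only on the restriction of $x$ to $H_i(W,\partial W;F)$. If $x \in V$ and $h(x,\delta)=0$, this restriction vanishes by Lefschetz duality. This proves (1). The same observation shows that meridians, and therefore all of $\Gamma$, act trivially on $H_i(Y_{a_0},F)$ for $i \neq 2$.

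By (1), $\Gamma$ also acts trivially on the radical of $h$ and on the quotient of $V$ by the span of the classes $\delta$. On the other hand, the loop $z$ of Definition \ref{deffamily} acts on all $\zeta$-eigenspaces as a scalar different from $1$. Thus the radical and the quotient are zero, and so is the $\zeta$-eigenspace of $H_i$ for $i \neq 2$. This proves (2). Finally, $\sigma$ acts freely away from $C$ and trivially on $C$, so the Euler characteristic of the $\zeta$-eigenspace is $\chi(Y)-\chi(C)$. This proves (3).
\end{proof}

For spectral curves $\chi(Y) - \chi(C) = 2(g_S-g)$, so we have obtained Proposition \ref{propintro}. We will combine it with the following result.

\begin{theorem}[Carlson--Toledo \cite{ct}]\label{thmct}
Let $E$ be a complex vector space of dimension greater than $1$ with a non-degenerate Hermitian form, and let $\zeta \neq \pm 1$ be a root of unity. Let $G \subset U(E)$ be generated by the complex reflections with eigenvalue $\zeta$ in a set of non-isotropic vectors. Suppose that this set spans $E$ and is a single $G$-orbit. Then either $G$ is finite, or its image in $PU(E)$ is Zariski dense.
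\end{theorem}

Since the meridians are conjugate and generate $\Gamma$, Proposition \ref{proprep} gives:

\begin{corollary}\label{cordense}
If $\rho(\Gamma)$ is infinite, then its image in $PU(V_\C)$ is Zariski dense.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Loops with trivial geometric monodromy}\label{seckernel}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{A pair of concentric conics}\label{secmodel}

On $\C^2$ we use coordinates $(u,v)$, and also $\xi = u+iv$, $\eta = u-iv$. Set $Q = u^2+v^2 = \xi\eta$ and
\begin{equation*}
f_{s,t} = (Q-s)(Q-t), \qquad f = f_{1,4}, \qquad f^\alpha = f + \alpha u.
\end{equation*}
Let $B$ be the ball $|u|^2+|v|^2 \le 9$. On the conic $Q = c$, the function $|u|^2+|v|^2 = (|\xi|^2+|\eta|^2)/2$ has $|c|$ as its only critical value. So the conic is transverse to $\partial B$ when $|c|<9$.

We consider two degenerations of the curve $f=0$. In the first, $t=4$ is fixed and $s$ moves along the real segment $\gamma_1$ from $1$ to $0$. In the second, $s=1$ is fixed and $t$ moves from $4$ to $0$ along a smooth path $\gamma_2$, which follows the real axis except for a small detour above the point $1$. In both cases the curve stays transverse to $\partial B$, and stays smooth until it acquires a single node at the origin. The vanishing discs are
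\begin{equation*}
D_j = \{ \sqrt{c}\,(\cos\theta,\sin\theta) \; | \; c \in \gamma_j, \; \theta \in \R \}, \qquad j = 1,2.
\end{equation*}
Indeed, the parts of $D_j$ over the final segments of $\gamma_j$ form a family of discs meeting the moving curve only along their boundaries, and this family ends with the discs (\ref{equstd}). The boundaries $\partial D_1$ and $\partial D_2$ are the real circles of radii $1$ and $2$. In particular, they are disjoint.

For small $\alpha \ge 0$, let $R^\alpha = \{ (u,v) \in \R^2 \; | \; f^\alpha \le 0 \}$. These form a continuous family of annuli. Each is a membrane for $f^\alpha$, since $f^\alpha$ has constant sign on its interior. We write $R = R^0$.

\begin{lemma}\label{lemiso}
In the cover $w^m = f$ of $B$, lifts and orientations can be chosen so that $[D_2] = [D_1] + [R]$. Moreover $h([R],[R]) = h([R],[D_1]) = 0$.
\end{lemma}
\begin{proof}
Shrink the detour in $\gamma_2$ onto the point $1$. This deforms $D_2$ into $D_1 \cup R$ with fixed boundary, and the interior of the disc avoids the curve until the final moment. The deformation therefore lifts to the cover, which gives the first claim. The maps $(\xi,\eta) \mapsto (\kappa\xi,\kappa^{-1}\eta)$ preserve $f$, so they lift to the cover. For $\kappa$ slightly larger than $1$ they move $R$ off the set $|\xi|=|\eta|$, which contains both $R$ and $D_1$. This gives the second claim.
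\end{proof}

We will need to know that $[R]$ remains non-zero in a global family. For this we construct a dual membrane.

\begin{lemma}\label{lemdual}
For small $\alpha>0$, the curve $f^\alpha = 0$ in $\C^2$ is smooth and has a membrane $D_3$ with $h([R^\alpha],[D_3]) \neq 0$.
\end{lemma}
\begin{proof}
We have $\partial_v f^\alpha = 2v(2Q-5)$ and $\partial_u f^\alpha = 2u(2Q-5)+\alpha$. So every critical point has $v=0$. For small $\alpha$, the polynomial $f^\alpha(u,0)$ has four simple real roots. Hence no critical point lies on the curve. Let $u_1<u_2$ be the two positive roots.

Consider the real plane where $u$ is real and $v$ is imaginary. The function $f^\alpha$ is real on this plane. On the subset where $u>0$ and $f^\alpha \le 0$, we have $1< u^2-|v|^2<4$ and $\alpha u \le 9/4$, so this subset is a compact surface with boundary on the curve. Let $D_3$ be its component containing the segment $I = [u_1,u_2] \times \{0\}$. It is a membrane, and $D_3 \cap R^\alpha = I$.

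The roots $u_1,u_2$ extend to holomorphic functions $u_1(v),u_2(v)$ for small $v$. These are even and have real Taylor coefficients, so they are real when $v$ is real or imaginary. Near $I$ we use the coordinates $(x,v)$, where $x = (u-u_1(v))/(u_2(v)-u_1(v))$. Then $f^\alpha$ is $x(x-1)$ times a unit, so the cover is the product of the $v$-disc with part of the affine curve
\begin{equation*}
Z = \{ w^m = x(x-1) \}.
\end{equation*}
In these coordinates $R^\alpha$ is $[0,1] \times \R$ and $D_3$ is $[0,1] \times i\R$. The two lines in the $v$-disc cross once transversally. Therefore, up to a root of unity, $h([R^\alpha],[D_3])$ equals the intersection number $\beta \cdot \overline{\beta}$ on $Z$, where $\beta = \sum_k \zeta^{-k}\sigma^k \widetilde{[0,1]}$.

The curve $Z$ retracts onto the $m$ lifts of $[0,1]$, so $\beta$ spans the $\zeta$-eigenspace of $H_1(Z,F)$. This eigenspace pairs only with its conjugate. So if $\beta \cdot \overline{\beta}$ were zero, $\beta$ would lie in the radical of the intersection form. The radical is spanned by loops around the punctures of $Z$. There are at most two punctures, so $\sigma$ acts on the radical with eigenvalues $\pm 1$. As $\zeta \neq \pm 1$, we conclude that $\beta\cdot\overline{\beta} \neq 0$.
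\end{proof}

\subsection{The model inside the Hitchin base}

Let $\mathcal{P}$ be the affine space of polynomials
\begin{equation}\label{equP}
\xi^2\eta^2 + (c_1+c_2\xi)\eta + (c_3+c_4\xi).
\end{equation}
It contains $f_{s,t}+\alpha u + c$ for all $s,t,\alpha,c$.

\begin{definition}\label{defchart}
A cyclic family {\em has $k$ model charts} if for each small $r>0$ there are
\begin{enumerate}
\item holomorphic embeddings $\iota_1,\dots,\iota_k$ of a ball around $0 \in \C^2$ into $Y$, with disjoint images, where the radius of the ball tends to infinity as $r \to 0$,
\item trivialisations of the bundles $\iota_j^*M$,
\item an affine map $A_r : \mathcal{P}^k \to \A$,
\end{enumerate}
such that $\iota_j^*A_r(\phi_1,\dots,\phi_k) \to \phi_j$ as $r \to 0$, uniformly on compact subsets of $\mathcal{P}^k \times \C^2$.
\end{definition}

\begin{lemma}\label{lemcharts}
Let $n \ge 3$. If $h^0(\Sigma,L^{n-2}) \ge 2k+1$, then the Hitchin base has $k$ model charts.
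\end{lemma}
\begin{proof}
In a space of at least $j$ independent sections of a line bundle on $\Sigma$, vanishing to order $j$ at a general point imposes $j$ independent conditions, by the non-vanishing of Wronskians. Apply this repeatedly, and let $p_1,\dots,p_k$ be general points of $\Sigma$. Each of the divisors $p_j + 2\sum_i p_i$ imposes independent conditions on $H^0(\Sigma,L^{n-2})$. So there is a section $a_{n-2}$ vanishing to order exactly $2$ at every $p_j$. Since $L$ is effective, $L^{n-1}$ and $L^n$ also have at least $2k$ independent sections, so their sections surject onto the $1$-jets at $p_1,\dots,p_k$. Fix linear right inverses of these two jet maps.

Near $p_j$, choose trivialisations of $L$ and $M$ compatible with $M^m \simeq L^n$, and a coordinate $x$ in which $a_{n-2} = x^2$. Suppose that $\phi_j \in \mathcal{P}$ has coefficients $c_1,\dots,c_4$ as in (\ref{equP}). Using the right inverses, choose $a_{n-1}$ and $a_n$ such that near each $p_j$,
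\begin{equation*}
a_{n-1} = r^5c_1 + r^4c_2\,x + O(r^4x^2), \qquad a_n = r^8c_3 + r^7c_4\,x + O(r^7x^2).
\end{equation*}
Set $A_r(\phi_1,\dots,\phi_k) = \lambda^n + a_{n-2}\lambda^2 + a_{n-1}\lambda + a_n$ and define $\iota_j$ by $x = r\xi$, $\lambda = r^3\eta$. Since $3n \ge 9$, we find
\begin{equation*}
\iota_j^*A_r(\phi_1,\dots,\phi_k) = r^8\left( \phi_j + O(r) \right).
\end{equation*}
The factor $r^8$ is absorbed by rescaling the trivialisation of $M$.
\end{proof}

\begin{remark}
This is the step that fails in rank $2$, where the coefficient of $\lambda^2$ is constant and so cannot have a double zero.
\end{remark}

\subsection{Commuting Dehn twists}

We now transfer the configuration of \textsection\ref{secmodel} to a global family. No control of the curves outside the charts is needed, because a general path avoids the discriminant.

\begin{proposition}\label{propconfig}
Suppose that a cyclic family has $k$ model charts. Then there are meridians $g_j,g'_j \in \Gamma$ and vectors $\delta_j,e_j \in V$, for $1 \le j \le k$, such that:
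\begin{enumerate}
\item $\mu(g_j)$ and $\mu(g'_j)$ commute.
\item $\rho(g_j) = T_{\delta_j}$ and $\rho(g'_j) = T_{\delta_j+e_j}$, where $h(e_j,\delta_j)=0$.
\item The vectors $e_1,\dots,e_k$ are linearly independent and span a totally isotropic subspace.
\end{enumerate}
\end{proposition}
\begin{proof}
The statement does not depend on the basepoint, which we choose below. We first explain why vanishing discs are stable under perturbation. Consider bounded holomorphic functions on a ball slightly larger than $B$, with the uniform norm. Let $\mathcal{U}$ be the open set of functions whose zero set is smooth in $B$ and transverse to $\partial B$. Over $\mathcal{U}$, the pairs consisting of $B$ and the zero set form a locally trivial family.

Let $\phi_\tau$, $0 \le \tau \le 1$, be one of the two degenerations in \textsection\ref{secmodel}. By the Morse lemma with parameters, $\phi_1$ has a convex neighbourhood $\mathcal{N}$ with the following properties. The complement of $\mathcal{U}$ in $\mathcal{N}$ is the zero set of the critical value $\nu$ near the origin. For functions in $\mathcal{N}\cap\mathcal{U}$ the disc (\ref{equstd}) is defined, and it varies continuously as an unoriented disc. Choose $\tau_0<1$ such that $\phi_\tau \in \mathcal{N}$ for $\tau \ge \tau_0$. A path $\psi_\tau$ which is uniformly close to $\phi_\tau$ lies in $\mathcal{N}$ for $\tau \ge \tau_0$, and for $\tau \le \tau_0$ it is joined to $\phi_\tau$ by straight segments in $\mathcal{U}$. Suppose that $\psi_\tau \in \mathcal{U}$ for $\tau<1$ and $\nu(\psi_1) = 0$. It follows that the vanishing disc of $\psi_\tau$ is obtained from that of $\phi_\tau$ by transport along the segment from $\phi_0$ to $\psi_0$.

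Now fix a small $\alpha>0$. Choose a ball $B'$ containing $B$ and $D_3$ in its interior, with boundary transverse to the curve $f^\alpha=0$. Then take $r$ sufficiently small, and let $a_0 \in \Areg$ be sufficiently close to $A_r(f^\alpha,\dots,f^\alpha)$. The function $\iota_j^*a_0$ is close to $f^\alpha$ on $B'$. So the cover $Y_{a_0}$ over $\iota_j(B')$ is equivariantly identified with the cover $w^m = f^\alpha$ of $B'$. Over $\iota_j(B)$ it is further identified with the cover $w^m = f$ of $B$, and $R^\alpha$ corresponds to $R$. Let $\delta_j, e_j, \epsilon_j \in V$ be the classes corresponding to $[D_1],[R],[D_3]$.

Consider the path in $\A$ obtained by placing $\phi_\tau + \alpha u$ in the $j$-th argument of $A_r$ and $f^\alpha$ in the others. Adding a constant $c$ to the $j$-th argument changes $\nu\circ\iota_j^*$ by approximately $c$. By Rouch\'e's theorem, the endpoint of the path is therefore close to the local hypersurface $\nu\circ\iota_j^* = 0$ in $\A$. This hypersurface is contained in $\Delta$, so $\Delta^\circ$ is dense in it. As $\Delta$ has real codimension $2$, we can perturb the path to a vanishing path from $a_0$ to a point of this hypersurface, whose pullback by $\iota_j$ is uniformly close to $\phi_\tau$. The curves along this path are transverse to $\iota_j(\partial B)$, so the isotopy which defines the vanishing disc may be chosen to preserve $\iota_j(B)$. By the first part of the proof, the vanishing disc is the copy of $D_1$ or $D_2$ in $\iota_j(B)$.

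Let $g_j$ and $g'_j$ be the two meridians obtained in this way. Their vanishing cycles are disjoint, which gives (1). Lemma \ref{lemiso} gives (2) and $h(e_j,e_j)=0$. Classes supported in different charts are orthogonal, so $h(e_i,e_j) = h(e_i,\epsilon_j)=0$ for $i \neq j$. By Lemma \ref{lemdual} we have $h(e_j,\epsilon_j) \neq 0$, and (3) follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Arithmeticity}\label{secarith}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Unipotent subgroups}

Let $F^+$ be the real subfield of $F$ and let $F^-$ be the set of $c \in F$ with $\overline{c} = -c$. Let $e \in V$ be a non-zero isotropic vector. The transvections
\begin{equation*}
t_{e,c}(x) = x + c\,h(x,e)\,e, \qquad c \in F^-,
\end{equation*}
form a subgroup $Z_e \simeq F^-$ of $U(V)$. Let $U_e$ be the group of unitary maps which fix $e$ and act trivially on $e^\perp/e$. This is the unipotent radical of the stabiliser of the line $Fe$. It is a Heisenberg group
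\begin{equation*}
1 \longrightarrow Z_e \longrightarrow U_e \overset{\varphi_e}{\longrightarrow} e^\perp/e \longrightarrow 1,
\end{equation*}
where $\varphi_e$ is defined by $\gamma(x) = x + h(x,\varphi_e(\gamma))\,e$ for $x \in e^\perp$. The map $\varphi_e$ is equivariant for conjugation by the stabiliser of $e$. If $\varphi_e(\gamma) = y$ and $\varphi_e(\gamma') = y'$, then
\begin{equation}\label{equcomm}
[\gamma,\gamma'] = t_{e,c}, \qquad c = \pm\left( h(y,y') - h(y',y) \right).
\end{equation}

\begin{definition}
Let $N$ be a subgroup of $U(\Lambda)$. A non-zero isotropic vector $e$ is {\em full for $N$} if the set of $c$ with $t_{e,c} \in N$ spans $F^-$ over $\Q$.
\end{definition}

This condition depends only on the line $Fe$, and it is preserved by the normaliser of $N$ in $U(\Lambda)$. The next lemma produces full vectors. The element $T_\delta^{-1}T_{\delta+e}$ in its proof is a unitary version of the transformations $A^x_{ij}$ in \cite{bs}.

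\begin{lemma}\label{lemfull}
Suppose that $h(\delta,\delta) \neq 0$, $e \neq 0$ and $h(e,e) = h(e,\delta)=0$. Set $T = T_\delta$ and $T' = T_{\delta+e}$. If $N$ is normalised by $T$ and contains $T'T^{-1}T'^{-1}T$, then $e$ is full for $N$.
\end{lemma}
\begin{proof}
Put $\gamma = T^{-1}T'$. For $x \in e^\perp$ we have
\begin{equation*}
\gamma(x) = x + (\zeta-1)\frac{h(x,\delta)}{h(\delta,\delta)}\,e.
\end{equation*}
So $\gamma \in U_e$ and $\varphi_e(\gamma)$ is a non-zero multiple of $\delta$. The given element of $N$ is $\gamma_0 = T\gamma T^{-1}\gamma^{-1}$. It lies in $U_e$, and $y = \varphi_e(\gamma_0) = (\zeta-1)\varphi_e(\gamma)$ is again a non-zero multiple of $\delta$. Its conjugates $\gamma_j = T^j\gamma_0T^{-j}$ lie in $N$ and satisfy $\varphi_e(\gamma_j) = \zeta^jy$. By (\ref{equcomm}), $[\gamma_j,\gamma_0] = t_{e,c}$ with $c = \pm(\zeta^j-\zeta^{-j})h(y,y)$. These numbers span $F^-$ over $\Q$.
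\end{proof}

\subsection{An arithmeticity criterion}

We use the following theorem of Tits, Vaserstein and Raghunathan \cite{tits,vas,rag}, in the form given in \cite{ven}.

\begin{theorem}\label{thmrag}
Let $\mathbf{G}$ be an absolutely almost simple algebraic group over a number field $k$, of $k$-rank at least $2$. Let $\mathbf{U}^+,\mathbf{U}^-$ be the unipotent radicals of two opposite proper parabolic $k$-subgroups. A subgroup of $\mathbf{G}(\mathcal{O}_k)$ which contains finite index subgroups of $\mathbf{U}^+(\mathcal{O}_k)$ and $\mathbf{U}^-(\mathcal{O}_k)$ has finite index in $\mathbf{G}(\mathcal{O}_k)$.
\end{theorem}

We apply it to $SU(V)$ over $F^+$, whose rank is the Witt index of $V$. Note that $SU(\Lambda)$ has finite index in $U(\Lambda)$, since the determinant of an element of $U(\Lambda)$ is an algebraic integer all of whose conjugates have modulus $1$. The idea of comparing two commuting transvections, in Step 1 below, comes from \cite{sv}.

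\begin{proposition}\label{propcrit}
Let $G \subset U(\Lambda)$ have Zariski dense image in $PU(V_\C)$ and let $N$ be a normal subgroup of $G$. Suppose that there are two linearly independent orthogonal vectors $e,e'$ which are full for $N$. Then $N$ has finite index in $U(\Lambda)$.
\end{proposition}
\begin{proof}
Let $P$ be the totally isotropic plane spanned by $e$ and $e'$. We use density in the following form: a polynomial equation on $U(V_\C)$, whose solution set is invariant under scalars and contains $G$, holds identically. For $y \in V_\C$, put
\begin{equation*}
r(y) = h(e,y)\,e' - h(e',y)\,e.
\end{equation*}
This vector is orthogonal to $y$.\\

{\bf Step 1: if $y$ is full, then $r(y)$ is full or zero.} This is clear if $h(e,y)$ or $h(e',y)$ vanishes. Otherwise we may rescale $e'$ so that $h(e',y) = h(e,y)$. Then $r(y)$ is proportional to $r = e'-e$. Choose $c \neq 0$ such that $t_{e,c}$ and $t_{e',c}$ both lie in $N$, and put $\gamma = t_{e',c}t_{e,c}^{-1}$. For $x \in r^\perp$ we have $\gamma(x) = x + c\,h(x,e)\,r$. So $\gamma \in N \cap U_r$ and $\varphi_r(\gamma) = \overline{c}e$. Any $t_{y,c'} \in N$ fixes $r$, and conjugates $\gamma$ to an element $\gamma' \in N \cap U_r$ with
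\begin{equation*}
\varphi_r(\gamma') = \overline{c}e + c'\overline{c}\,h(e,y)\,y.
\end{equation*}
By (\ref{equcomm}), $[\gamma',\gamma] = t_{r,c''}$ with $c'' = \pm 2c'|c\,h(e,y)|^2$. As $c'$ varies these span $F^-$, so $r$ is full.\\

{\bf Step 2: all non-zero vectors of $P$ are full.} Let $S_P$ be the group of maps $1+A$, where $A$ is skew-adjoint with image in $P$. Composition in $S_P$ is addition of the maps $A$, so $S_P$ is a vector space over $F^+$. We claim that it is spanned by the lines $Z_{r(\gamma e)}$, for $\gamma \in G$ with $r(\gamma e) \neq 0$.

The dual space of $S_P$ is the space of Hermitian forms on $P$. So if the claim fails, there is a non-zero Hermitian form $b$ on $P$ with $b(r(\gamma e),r(\gamma e)) = 0$ for all $\gamma \in G$. By density the same holds for all $\gamma \in U(V_\C)$. By Witt's theorem, $b(r(y),r(y))=0$ for all isotropic $y \in V_\C$. But as $y$ runs over an isotropic plane dual to $P$, the vector $r(y)$ runs over all of $P \otimes_F \C$. Hence $b=0$, a contradiction.

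By the claim and Step 1, $N \cap S_P$ spans $S_P$ over $\Q$. Thus every element of $S_P$ has a positive power in $N$, which proves Step 2. By normality, all non-zero vectors of $\gamma P$ are full, for every $\gamma \in G$.\\

{\bf Step 3: $\varphi_e(N \cap U_e)$ spans $e^\perp/e$ over $\Q$.} Let $W$ be this span. For any $c \in F$, the map
\begin{equation*}
x \mapsto x + \overline{c}\,h(x,e')\,e - c\,h(x,e)\,e'
\end{equation*}
lies in $S_P \cap U_e$, and its image under $\varphi_e$ is $ce'$. So $W \supset Fe'$ by Step 2. For $\gamma \in U(V_\C)$, put
\begin{equation*}
y_\gamma = h(\gamma e',e)\,\gamma e - h(\gamma e,e)\,\gamma e',
\end{equation*}
which is orthogonal to $e$. Suppose that $\gamma \in G$ and $h(y_\gamma,e') \neq 0$. Then $y_\gamma \in \gamma P$ is full, so $W$ is invariant under some $t_{y_\gamma,c}$ with $c \neq 0$. Applying $t_{y_\gamma,c}-1$ to $Fe'$ shows that $W \supset Fy_\gamma$.

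It remains to see that these vectors $y_\gamma$ span $e^\perp/e$ over $F$. If not, there is a non-zero linear functional $\psi$ on $e^\perp/e$ with
\begin{equation*}
\psi(y_\gamma)\,h(y_\gamma,e') = 0
\end{equation*}
for all $\gamma \in G$, and hence for all $\gamma \in U(V_\C)$. Let $y \in V_\C$ be isotropic, orthogonal to $e$ and not proportional to $e$. The space $y^\perp/y$ is non-degenerate and indefinite, and the class of $e$ in it is non-zero. So $y$ lies in an isotropic plane which is not orthogonal to $e$. By Witt's theorem, some $y_\gamma$ is a non-zero multiple of $y$. Therefore the isotropic cone of $(e^\perp/e)\otimes_F \C$ is contained in the union of the two complex hyperplanes $\psi=0$ and $h(\,\cdot\,,e')=0$. This is impossible, since the space is non-degenerate and indefinite, so that its isotropic cone is a real hypersurface.\\

By Step 3 and the fullness of $e$, the group $N \cap U_e$ has finite index in $U(\Lambda) \cap U_e$. By density there is $\gamma \in G$ with $h(\gamma e,e) \neq 0$. The stabilisers of $Fe$ and $F\gamma e$ are opposite parabolic subgroups, and by normality $N \cap U_{\gamma e}$ has finite index in $U(\Lambda) \cap U_{\gamma e}$. Since $V$ contains $P$, its Witt index is at least $2$. The result follows from Theorem \ref{thmrag}.
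\end{proof}

\subsection{The image of the kernel}

\begin{theorem}\label{thmgeneral}
Let $\A$ be a cyclic family.
\begin{enumerate}
\item If it has one model chart, then $\rho(\ker\mu)$ has Zariski dense image in $PU(V_\C)$.
\item If it has two model charts, then $V$ has Witt index at least $2$ and $\rho(\ker\mu)$ has finite index in $U(\Lambda)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $G = \rho(\Gamma)$ and $N = \rho(\ker\mu)$, so that $N$ is normal in $G$. Take $g_j,g'_j,\delta_j,e_j$ as in Proposition \ref{propconfig}. The element $g'_jg_j^{-1}g_j'^{-1}g_j$ lies in $\ker(\mu)$, so by Lemma \ref{lemfull} each $e_j$ is full for $N$. In particular $N$ contains a non-trivial transvection. Hence $G$ is infinite, and its image in $PU(V_\C)$ is Zariski dense by Corollary \ref{cordense}. The Zariski closure of the image of $N$ is then a normal subgroup of positive dimension in the simple group $PU(V_\C)$. This proves (1). Part (2) follows from Proposition \ref{propcrit}, applied to $e_1$ and $e_2$.
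\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
By Lemmas \ref{lemhitfamily} and \ref{lemcharts}, Theorem \ref{thmgeneral} applies for every admissible $m$. This gives the density statement in (1). By the Tits alternative $\rho_m(\ker\mu)$ contains a non-abelian free group, which lifts to $\ker(\mu)$.

Under the hypothesis of (2), each $\rho_m(\ker\mu)$ has finite index in $U(\Lambda_m)$. It remains to show that the different factors are independent. We use Margulis' normal subgroup theorem \cite{mar}: a normal subgroup of an irreducible lattice in a semisimple group of real rank at least $2$, with finite centre, is finite or of finite index. A normal subgroup of $\rho_m(\Gamma)$ containing a non-scalar element is infinite, by Zariski density. So it has finite index.

Write $\Gamma_m = \ker(\rho_m)$ and let $m<m'$ be admissible. The $m$-th power of a meridian lies in $\Gamma_m$ and has non-scalar image under $\rho_{m'}$. So $\rho_{m'}(\Gamma_m)$ has finite index in $\rho_{m'}(\Gamma)$. Equivalently, $\Gamma_m\Gamma_{m'}$ has finite index in $\Gamma$, and this condition is symmetric in $m$ and $m'$.

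Now fix $m$. The normal subgroups $\ker(\mu)$ and $\Gamma_{m'}$, for $m' \neq m$, all have images of finite index under $\rho_m$. Their intersection contains their iterated commutator, whose image under $\rho_m$ is normal and Zariski dense in $PU(p,q)$, hence of finite index. Thus the image of $\ker(\mu)$ in the product contains a finite index subgroup of every factor.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Vanishing discs and linear systems}\label{secapp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Degenerations with the same vanishing cycle}

In rank $2$, the swap along an arc $\gamma \subset \Sigma$ is determined by the loop $\pi^{-1}(\gamma)$ on the spectral curve \cite{bs}. In higher rank, a meridian is far from being determined by its vanishing cycle.

\begin{corollary}\label{cordiscs}
Let $n \ge 3$ and $h^0(\Sigma,L^{n-2}) \ge 3$. Every vanishing cycle on the spectral curve $S$ is, up to isotopy, the vanishing cycle of infinitely many distinct meridians. These may be chosen so that no two of their vanishing discs are isotopic through membranes.
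\end{corollary}
\begin{proof}
Let $g_0$ be a meridian whose vanishing disc has class $\delta$. For $\gamma \in \ker(\mu)$, the meridian $\gamma g_0 \gamma^{-1}$ has the same vanishing cycle up to isotopy, and its vanishing disc has class $\rho_m(\gamma)\delta$. By Theorem \ref{thmmain}(1), these classes lie on infinitely many lines. The line is determined by the meridian, and also by the isotopy class of the disc.
\end{proof}

\subsection{Curves on a projective surface}

\begin{theorem}\label{thmsurface}
Let $H$ be a very ample line bundle on a smooth projective surface $Y$ and let $\A = H^0(Y,H^d)$. Let $m \ge 3$ divide $d$ and set $M = H^{d/m}$. If $d \ge 4$, then $\rho(\ker\mu)$ has Zariski dense image in $PU(V_\C)$. If $d \ge 6$, then $V$ has Witt index at least $2$ and $\rho(\ker\mu)$ has finite index in $U(\Lambda)$.
\end{theorem}
\begin{proof}
Conditions (1)--(3) of Definition \ref{deffamily} are clear. The loop $z(\theta) = e^{i\theta}a_0$ is covered by $w \mapsto e^{i\theta/m}w$, so its monodromy is $\sigma$. Thus we have a cyclic family, and by Theorem \ref{thmgeneral} it suffices to construct model charts.

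Since $H$ is very ample, we can choose sections $s_0,s_1,s_2$ of $H$ and points $p_1,p_2 \in Y$ such that $x = s_1/s_0$ and $y = s_2/s_0$ are local coordinates at both points, with values $(0,0)$ and $(1,0)$. A polynomial in $x,y$ of degree at most $d$, multiplied by $s_0^d$, is an element of $\A$. If $d \ge 6$ we use the polynomials
\begin{equation*}
x^2(x-1)^2y^2 + b(x)y + c(x),
\end{equation*}
where $b$ and $c$ have degree at most $3$. Their $1$-jets at $0$ and $1$ are arbitrary, and we prescribe them in the same way as those of $a_{n-1}$ and $a_n$ in Lemma \ref{lemcharts}. The substitutions $x - x(p_j) = r\xi$, $y = r^3\eta$ then give two model charts. If $d \ge 4$, the polynomials $x^2y^2 + b(x)y+c(x)$, with $b$ and $c$ of degree at most $1$, give one model chart.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmplane}]
Take $Y = \mathbb{P}^2$, $H = \mathcal{O}(1)$ and $m=d$. The rank of $\Lambda$ is $\chi(\mathbb{P}^2)-\chi(C) = d^2-3d+3$. The projection $\Areg \to \mathcal{U}_d$ is a $\C^*$-bundle, so $\pi_1(\mathcal{U}_d)$ is the quotient of $\Gamma$ by the central loop $z$. This loop lies in $\ker(\mu)$ and acts on $\Lambda$ as a scalar. Hence $\rho$ descends to a homomorphism from $\pi_1(\mathcal{U}_d)$ to $PU(\Lambda)$, the quotient of $U(\Lambda)$ by its scalars. The result follows from Theorem \ref{thmsurface}.
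\end{proof}

\bibliographystyle{amsplain}

\begin{thebibliography}{99}
\bibitem{bar}D. Baraglia, Monodromy of the $SL(n)$ and $GL(n)$ Hitchin fibrations. {\em Math. Ann.} {\bf 370} (2018), 1681-1716. arXiv:1612.01583.
\bibitem{bs}D. Baraglia, L. P. Schaposnik, Monodromy of rank 2 twisted Hitchin systems and real character varieties. {\em Trans. Amer. Math. Soc.} {\bf 370} (2018), 5491-5534. arXiv:1506.00372.
\bibitem{bnr}A. Beauville, M. S. Narasimhan, S. Ramanan, Spectral curves and the generalised theta divisor. {\em J. Reine Angew. Math.} {\bf 398} (1989), 169-179.
\bibitem{bh}J. S. Birman, H. M. Hilden, On isotopies of homeomorphisms of Riemann surfaces. {\em Ann. of Math.} (2) {\bf 97} (1973), 424-439.
\bibitem{ct}J. A. Carlson, D. Toledo, Discriminant complements and kernels of monodromy representations. {\em Duke Math. J.} {\bf 97} (1999), 621-648.
\bibitem{cop}D. J. Copeland, Monodromy of the Hitchin map over hyperelliptic curves. {\em Int. Math. Res. Not.} (2005), no. 29, 1743-1785.
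\bibitem{doli}I. Dolgachev, A. Libgober, On the fundamental group of the complement to a discriminant variety. In: Algebraic geometry, Lecture Notes in Math. 862, 1-25, Springer, 1981.
\bibitem{har}R. Harris, The kernel of the monodromy of the universal family of degree $d$ smooth plane curves. Preprint (2019).
\bibitem{hit}N. J. Hitchin, Stable bundles and integrable systems. {\em Duke Math. J.} {\bf 54} (1987), 91-114.
\bibitem{kuno}Y. Kuno, The mapping class group and the Meyer function for plane curves. {\em Math. Ann.} {\bf 342} (2008), 923-949.
\bibitem{lab}C. Labru\`ere, Generalized braid groups and mapping class groups. {\em J. Knot Theory Ramifications} {\bf 6} (1997), 715-726.
\bibitem{mar}G. A. Margulis, Discrete subgroups of semisimple Lie groups. Springer-Verlag, Berlin, 1991.
\bibitem{ps}P. Portilla Cuadrado, N. Salter, Vanishing cycles, plane curve singularities and framed mapping class groups. {\em Geom. Topol.} {\bf 25} (2021), 3179-3228.
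\bibitem{rag}M. S. Raghunathan, A note on generators for arithmetic subgroups of algebraic groups. {\em Pacific J. Math.} {\bf 152} (1992), 365-373.
\bibitem{sal}N. Salter, Monodromy and vanishing cycles in toric surfaces. {\em Invent. Math.} {\bf 216} (2019), 153-213.
\bibitem{sch}L. P. Schaposnik, Monodromy of the $SL_2$ Hitchin fibration. {\em Internat. J. Math.} {\bf 24} (2013), no. 2, 1350013.
\bibitem{sv}S. Singh, T. N. Venkataramana, Arithmeticity of certain symplectic hypergeometric groups. {\em Duke Math. J.} {\bf 163} (2014), 591-617.
\bibitem{tits}J. Tits, Syst\`emes g\'en\'erateurs de groupes de congruence. {\em C. R. Acad. Sci. Paris S\'er. A} {\bf 283} (1976), 693-695.
\bibitem{vas}L. N. Vaserstein, The structure of classical arithmetic groups of rank greater than one. {\em Math. USSR Sb.} {\bf 20} (1973), 465-492.
\bibitem{ven}T. N. Venkataramana, Image of the Burau representation at $d$-th roots of unity. {\em Ann. of Math.} (2) {\bf 179} (2014), 1041-1083.
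\bibitem{waj}B. Wajnryb, Artin groups and geometric monodromy. {\em Invent. Math.} {\bf 138} (1999), 563-571.
\end{thebibliography}

\end{document}
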